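\documentclass{amsart}
\usepackage{amssymb,amsmath,times,hyperref}

\newcommand{\btu}{\bigtriangleup}
\newcommand{\del}{\backslash}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{sublemma}{}[thm]
\theoremstyle{definition}
\newtheorem{example}{Example}

\title[Rigid decompositions of polymatroids]{Rigid decompositions of
polymatroids and colorings of line graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Place a connected matroid on each hyperedge of a hypergraph and add
the rank functions. Each coloring of the line graph gives a way to
write this polymatroid as a sum of rank functions of matroids. Bonin
and Chun showed that there are no other ways if the hypergraph is
linear and has no triangle of two-element hyperedges, and the matroids
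are uniform with suitably restricted ranks. We find all decompositions
for every linear hypergraph and every choice of connected matroids.
For hypergraphs with arbitrary intersections, we determine exactly
when colorings give all decompositions in two cases: the matroids have
rank one, or they are uniform with rank and corank large relative to
the maximum degree. We also show that, with no hypotheses, the problem
includes that of finding the chromatic numbers of Johnson graphs.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{polymatroid} on a finite set $E$ is a non-decreasing,
submodular function $\rho:2^E\to\mathbb{Z}$ with $\rho(\emptyset)=0$.
Any sum of rank functions of matroids on $E$ is a polymatroid; Murty
and Simon \cite{MS} showed that the converse fails. Let
$\Delta_\rho^k$ be the set of $k$-tuples $(N_1,\ldots,N_k)$ of
matroids on $E$ with $\rho=r_{N_1}+\cdots+r_{N_k}$. Bonin and Chun
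\cite{BC} introduced the \emph{chromatic polynomial} of $\rho$, which
is given by $\chi(\rho;k)=|\Delta_\rho^k|$.

The name comes from the first main result of \cite{BC}, which we
recall as Theorem \ref{thm:BC}. There, $\rho$ is a sum of rank
functions of uniform matroids, one on each hyperedge of a hypergraph
$H$. Under three hypotheses, the $k$-colorings of the line graph of
$H$ correspond bijectively to the members of $\Delta_\rho^k$. The
hypotheses are that $H$ is \emph{linear} (two hyperedges share at most
one vertex), that no three two-element hyperedges form a triangle, and
that each rank is either one or at least the degree of some vertex in
its hyperedge.

Our first main result, Theorem \ref{thm:linear}, keeps only linearity.
For arbitrary connected matroids on the hyperedges, it lists all
decompositions of $\rho$. They come from the partitions into cliques
of the graph formed by the two-element hyperedges. Thus, neither
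uniformity nor the condition on ranks is needed for the bijection, the
absence of triangles is necessary and sufficient, and we get a formula
for $\chi(\rho;x)$ when triangles are present.

The next two results drop linearity. Theorem \ref{thm:boolean} gives a
necessary and sufficient condition for any hypergraph when all
matroids have rank one. Theorem \ref{thm:large} does the same for
uniform matroids whose ranks and coranks are large in terms of the
maximum degree of $H$. In that case the only obstruction is a
hyperedge that is the disjoint union of two others and whose rank is
the sum of their ranks.

We do not obtain one criterion that covers all hypergraphs and all
ranks. Theorem \ref{thm:johnson} shows what stands in the way: if
hyperedges may be repeated, such a criterion would determine the
chromatic numbers of Johnson graphs, which are not known in general.

Besides \cite{BC}, the closest earlier work is that of Lemos
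\cite{Lemos}, who studied uniqueness of decompositions when
$\rho(e)\leq 2$ for all $e\in E$; see \cite[Section 3]{BC} for an
account of this and of related work of Lemos and Mota. We do not bound
$\rho(e)$ by two. In geometric terms, our subject is Minkowski sums of
matroid base polytopes. Nguyen \cite{Nguyen} showed that the polytope
of a connected matroid is indecomposable. The Minkowski summands of a
graphical zonotope were described for triangle-free graphs by Padrol,
Pilaud, and Poullot \cite{PPP}, and for $K_4$-free graphs by Poullot
\cite{Poullot}. Those results yield the case of Theorem
\ref{thm:linear} in which $H$ is such a graph. Padrol and Poullot
\cite{PP} give further families of polytopes with unique Minkowski
decompositions. These papers allow arbitrary summands, while we allow
only matroids. We share with them the method of comparing edge lengths
across two-dimensional faces; here edge lengths appear as second
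differences.

For matroid terminology, see Oxley \cite{Oxley}. As in \cite{BC}, we
write $U_{t,X}$ for the uniform matroid of rank $t$ on $X$, and $[n]$
for $\{1,\ldots,n\}$.

\section{Fine decompositions and colorings}

A \emph{multi-hypergraph} $H=(E,\{X_i:i\in[n]\})$ consists of a finite
set $E$ of vertices and a multiset of nonempty subsets of $E$, its
\emph{hyperedges}. It is a \emph{hypergraph} if the hyperedges are
distinct. In its \emph{line graph} $G_H$, on $[n]$, distinct $i$ and
$j$ are adjacent when $X_i\cap X_j\neq\emptyset$. Let $w(e)$ be the
number of hyperedges that contain $e$. When computing ranks, minors,
or duals, we extend a matroid on a subset of $E$ to $E$ by adding
loops.

\begin{dfn}
A \emph{fine decomposition} of a polymatroid $\rho$ on $E$ is a
multiset of connected matroids of positive rank, on subsets of $E$,
whose rank functions add to $\rho$. It is \emph{rigid} if $\rho$ has
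no other fine decomposition.
\end{dfn}

Throughout, $M_i$ is a connected matroid of positive rank with ground
set $X_i$, and
\[
D_H=\{M_i:i\in[n]\},\qquad \rho=r_{M_1}+\cdots+r_{M_n}.
\]
In any fine decomposition of $\rho$, exactly $\rho(e)=w(e)$ of the
ground sets contain $e$.

For a fine decomposition $D$, let $G_D$ be the line graph of its
multiset of ground sets, and let $a(D)$ be the product of the
factorials of the multiplicities of its members. A proper $k$-coloring
of $G_D$ gives a member of $\Delta_\rho^k$: take the direct sum of
each color class.

\begin{lemma}\label{lem:count}
We have $\chi(\rho;x)=\sum_D\chi(G_D;x)/a(D)$, summed over the fine
decompositions of $\rho$. Thus, $D_H$ is rigid if and only if, for all
$k$, every member of $\Delta_\rho^k$ comes from a $k$-coloring of
$G_H$. If $H$ is a hypergraph, this is equivalent to the
correspondence being bijective for all $k$, and to
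$\chi(\rho;x)=\chi(G_H;x)$.
\end{lemma}

\begin{proof}
The components of positive rank of the matroids in a member of
$\Delta_\rho^k$ form a fine decomposition $D$, and recording where
each came from colors $G_D$. This coloring is determined up to
permuting equal members of $D$. Equal members get different colors, so
exactly $a(D)$ colorings give the same $k$-tuple. The other assertions
follow since every graph has a $k$-coloring when $k$ is large.
\end{proof}

We keep the names of the following properties from \cite{BC}. The last
applies when $M_i=U_{t_i,X_i}$ for all $i$.
\begin{itemize}
\item[(H2)] $|X_i\cap X_j|\leq 1$ whenever $i\neq j$.
\item[(H3)] No three hyperedges are the two-element subsets of a
three-element set.
\item[(T)] For each $i$, either $t_i=1$ or
$\min_{e\in X_i}w(e)\leq t_i<|X_i|$.
\end{itemize}
By Lemma \ref{lem:count}, the result \cite[Theorem 2.3]{BC} can be
stated as follows.

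\begin{thm}[Bonin and Chun]\label{thm:BC}
If $H$ is a hypergraph, each $M_i$ is uniform, and \emph{(H2)},
\emph{(H3)}, and \emph{(T)} hold, then $D_H$ is rigid.
\end{thm}

For distinct $a,b\in E$ and $S\subseteq E-\{a,b\}$, the \emph{second
difference} of a set function $f$ is
\[
f(a,b\mid S)=f(S\cup a)+f(S\cup b)-f(S)-f(S\cup\{a,b\}).
\]
For a matroid $N$, the number $r_N(a,b\mid S)$ is $1$ if $\{a,b\}$ is
a circuit of $N/S$, and is $0$ otherwise. For $S,K\subseteq E$, the
\emph{cube} $[S;K]$ is $\{S':S'\btu S\subseteq K\}$. Two sets are
\emph{neighbors} if they differ in one element. A function on a cube
is \emph{affine} if it has the form $S'\mapsto c+\sum_{e\in S'}c_e$,
or, equivalently, its second differences in the cube vanish. Hence, if
a sum of rank functions is affine on a cube, then so is each term. A
matroid is \emph{trivial} if all of its elements are loops or coloops,
that is, if its rank function is affine.

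\section{Linear hypergraphs}

Let $\Gamma$ be the graph on $E$ whose edges are the two-element
hyperedges of $H$. A \emph{clique partition} of $\Gamma$ is a set
$\mathcal{K}$ of vertex sets of cliques, each with at least two
vertices, such that each edge lies in exactly one of them. Set
\[
D_{\mathcal{K}}=\{M_i:|X_i|\neq 2\}\cup
\{U_{t,K}:K\in\mathcal{K},\ 1\leq t<|K|\}.
\]
The partition into single edges gives $D_H$.

\begin{thm}\label{thm:linear}
Let $H$ be a hypergraph that satisfies \emph{(H2)}, and let the
connected matroids $M_i$ be arbitrary. The map
$\mathcal{K}\mapsto D_{\mathcal{K}}$ is a bijection from the clique
partitions of $\Gamma$ onto the fine decompositions of $\rho$. Thus,
\[
\chi(\rho;x)=\sum_{\mathcal{K}}\chi(G_{D_{\mathcal{K}}};x),
\]
and $D_H$ is rigid if and only if \emph{(H3)} holds.
\end{thm}

The proof rests on the next lemma. We use a theorem of Lehman
\cite{Lehman} (see \cite[Section 4.3]{Oxley}): if $a$ is an element of
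a connected matroid $M$, then no other matroid on $E(M)$ has the same
circuits containing $a$ as $M$ has.

\begin{lemma}\label{lem:switch}
Assume \emph{(H2)}, and let $\{N_j\}$ be a fine decomposition of
$\rho$. Let $X=X_i$ and $M=M_i$, where $|X|\geq 2$, and let
$S\subseteq E-X$.
\begin{enumerate}
\item There is exactly one index $j=c_X(S)$ for which $(N_j/S)|X$ is
nontrivial, and this minor is $M$.
\item Let $e\in E-(X\cup S)$, $j=c_X(S)$, and $j'=c_X(S\cup e)$. If
$j\neq j'$, then $|X|=2$, and $(N_j/S)|(X\cup e)=U_{1,X\cup e}$ and
$(N_{j'}/S)|(X\cup e)=U_{2,X\cup e}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $P_j=(N_j/S)|X$ and fix $a\in X$. No other hyperedge that contains
$a$ meets $X-a$. So there is a constant $c$ such that, for all
$A\subseteq X-a$,
\[
\sum_j\bigl(r_{P_j}(A\cup a)-r_{P_j}(A)\bigr)=c+r_M(A\cup a)-r_M(A).
\]
Each term on the left is a non-increasing function of $A$ with values
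in $\{0,1\}$. The right side drops by exactly one from $A=\emptyset$
to $A=X-a$. Hence exactly one term is not constant, and it equals
$r_M(A\cup a)-r_M(A)$. The corresponding matroid $P_j$ has the same
circuits containing $a$ as $M$, so $P_j=M$. In each of the others, $a$
is a loop or coloop. Since $a$ was arbitrary, part (1) follows.

For part (2), let $N=(N_j/S)|(X\cup e)$. Then $N\del e=M$ and $N/e$ is
trivial. A coloop of $N/e$ would be a coloop of $M$, so $N/e$ has rank
zero. Thus, $N=U_{1,X\cup e}$ and $M=U_{1,X}$. Dually,
$(N_{j'}/S)|(X\cup e)=U_{|X|,X\cup e}$ and $M=U_{|X|-1,X}$. Hence
$|X|=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
For $A\subseteq K$, the sum $\sum_{t=1}^{|K|-1}\min\{t,|A|\}$ is the
number of two-element subsets of $K$ that meet $A$. (This is the
familiar expression of the permutohedron as a sum of hypersimplices.)
So each $D_{\mathcal{K}}$ is a fine decomposition of $\rho$. Its
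members are distinct, and it determines $\mathcal{K}$. It remains to
show that any fine decomposition $\{N_j\}$ has this form. Write $r_j$
for $r_{N_j}$.

Let $X=X_i$ with $|X|\geq 3$. By Lemma \ref{lem:switch}, $c_X$ has a
constant value $j$, so $N_j|X=M_i=N_j/(E-X)$. Thus, $X$ is a separator
of $N_j$, and connectivity gives $N_j=M_i$. After removing these
matroids from both decompositions, we may assume that every hyperedge
has at most two elements.

Write $c_{ab}$ for $c_{\{a,b\}}$. Then $r_j(a,b\mid S)=1$ if and only
if $ab$ is an edge of $\Gamma$ and $j=c_{ab}(S)$. For a three-element
set $T=\{a,b,e\}$ and $S\subseteq E-T$, the following are equivalent:
\begin{itemize}
\item[(i)] $ab$ is an edge and $c_{ab}(S)\neq c_{ab}(S\cup e)$,
\item[(ii)] $(N_j/S)|T=U_{1,T}$ for some $j$,
\item[(iii)] $(N_j/S)|T=U_{2,T}$ for some $j$.
\end{itemize}
Indeed, each of (ii) and (iii) clearly implies (i), and Lemma
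\ref{lem:switch} gives the converses. When these hold, we say that $T$
is \emph{joined at} $S$.

\begin{sublemma}\label{sub:joined}
Whether $T$ is joined at $S$ does not depend on $S$.
\end{sublemma}

Let $T$ be joined at $S$, and let $f\notin S\cup T$. Let $N=N_j/S$ and
$N'=N_{j'}/S$ satisfy $N|T=U_{1,T}$ and $N'|T=U_{2,T}$. If $f$ is not
parallel in $N$ to the elements of $T$, then $(N/f)|T=U_{1,T}$.
Otherwise $f$ is parallel in $N'$ to no element of $T$, so $(N'/f)|T$
is $U_{1,T}$ or $U_{2,T}$. In both cases $T$ is joined at $S\cup f$.
We used only the equivalence of (ii) and (iii), and the fact that
$\sum_j r_j(x,y\mid S)\leq 1$ for all $x$, $y$, and $S$. Both persist
when every $N_j$ is replaced by its dual. Also, $T$ is joined at $S$
for the matroids $N_j$ exactly when it is joined at $E-(S\cup T)$ for
their duals. So the converse implication holds too, which proves
\ref{sub:joined}.

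Let $\mathcal{K}$ consist of the parallel classes of the matroids
$N_j$ that have at least two elements. This is a clique partition of
$\Gamma$. By \ref{sub:joined}, a triple is joined exactly when it lies
in a member of $\mathcal{K}$. Fix $K\in\mathcal{K}$. For $a,b\in K$,
condition (i) shows that $c_{ab}(S)=c_{ab}(S\cap K)$. For
$S\subseteq K$ and distinct $a,b,e\in K-S$, conditions (ii) and (iii)
give
\[
c_{ab}(S)=c_{ae}(S)\qquad\text{and}\qquad
c_{ab}(S\cup e)=c_{ae}(S\cup b).
\]
Hence, for $a,b\in K$ and $S\subseteq E-\{a,b\}$, the index
$c_{ab}(S)$ depends only on $K$ and $t=|S\cap K|+1$; call it $c(K,t)$.
It follows that $r_j$ has the same second differences as
\[
\sigma_j=\sum_{(K,t)\,:\,c(K,t)=j}r_{U_{t,K}},
\]
so $r_j-\sigma_j$ is affine.

For $a\in E$, the quantity $f(a)-f(E)+f(E-a)$ is therefore the same
for $f=r_j$ and $f=\sigma_j$. For $r_j$ it is at most one, and for
$\sigma_j$ it counts the terms with $a\in K$. So the terms of
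$\sigma_j$ have disjoint ground sets, and $r_j(a)=1=\sigma_j(a)$ for
each $a$ in one of them. Thus, if $c(K,t)=j$, then $N_j|K=U_{t,K}$ and
$K$ is a separator of $N_j$, so $N_j=U_{t,K}$. If $\sigma_j$ has no
terms, then $N_j$ is a single coloop. Every fine decomposition has
exactly $\rho(E)-\rho(E-a)$ copies of $U_{1,\{a\}}$, so
$\{N_j\}=D_{\mathcal{K}}$. The formula for $\chi(\rho;x)$ now follows
from Lemma \ref{lem:count}, and $\Gamma$ has just one clique partition
exactly when it has no triangle.
\end{proof}

\begin{example}
Let the hyperedges be the lines of a projective plane of order $q$.
Theorem \ref{thm:BC} applies only if every $M_i$ has rank one. By
Theorem \ref{thm:linear}, $\chi(\rho;x)$ is the chromatic polynomial
of $K_{q^2+q+1}$ for all choices of connected matroids on the lines.
\end{example}

\begin{example}
If $H$ is a complete graph, then the fine decompositions of $\rho$
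correspond to the simple matroids of rank at most three on $E$, with
$\mathcal{K}$ the set of lines. For $K_4$ we get
\[
\chi(\rho;x)=\chi(K_{2,2,2};x)+4\chi(K_5;x)+\chi(K_3;x).
\]
This accounts for the polynomial that is computed in
\cite[Section 3]{BC} as an example of one that is not the chromatic
polynomial of a graph.
\end{example}

\section{Boolean polymatroids}

When $M_i=U_{1,X_i}$ for all $i$, the polymatroid $\rho$ is called
\emph{Boolean}. Here the relevant property of $H$ is the following.
\begin{itemize}
\item[(B)] There is no set $X$ with a partition into $m\geq 3$
nonempty sets $P_1,\ldots,P_m$ such that $X-P_1,\ldots,X-P_m$ are all
hyperedges.
\end{itemize}
When (H2) holds, (B) is equivalent to (H3).

\begin{thm}\label{thm:boolean}
Let $H$ be any multi-hypergraph and let $M_i=U_{1,X_i}$ for all $i$.
Then $D_H$ is rigid if and only if \emph{(B)} holds.
\end{thm}

The proof uses the coefficients in the expansion of a polymatroid as a
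signed sum of rank-one matroids; see Ardila, Benedetti, and Doker
\cite{ABD}.

\begin{proof}
Suppose that (B) fails. Let $N$ be the rank-two matroid on $X$ with
parallel classes $P_1,\ldots,P_m$. It is connected since $m\geq 3$.
Considering sets that meet no class, one class, or several classes
gives
\[
\sum_{s=1}^m r_{U_{1,X-P_s}}=r_N+(m-2)\,r_{U_{1,X}},
\]
so $D_H$ is not rigid.

For the converse, given $f$ with $f(\emptyset)=0$, define $y_f$ on
nonempty sets by
\[
\sum_{\emptyset\neq Y\subseteq X}y_f(Y)=f(E)-f(E-X)
\qquad\text{for all }X\subseteq E.
\]
The map $f\mapsto y_f$ is linear, and $y_\rho(Y)$ is the multiplicity
of $Y$ as a hyperedge. In particular, $D_H$ is the only fine
decomposition of $\rho$ in which all ranks are one. If $f=r_N$, then
the right side is the nullity of $X$ in $N^*$. So if the cocircuits of
$N$ that lie in $Y$ are pairwise disjoint, then $y_f(Y)$ is $1$ when
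$Y$ is a cocircuit, and $0$ otherwise.

Let $\{N_j\}$ be a fine decomposition other than $D_H$. Some member
has rank at least two and, being connected, has two distinct
cocircuits that intersect. Among all unions of two distinct,
intersecting cocircuits of a single member, choose a minimal one, say
$X=C_1\cup C_2$, where $C_1$ and $C_2$ are cocircuits of $N$. By
minimality, for each nonempty $Y\subsetneq X$, the number $y_\rho(Y)$
counts the members that have $Y$ as a cocircuit. Hence every cocircuit
of $N$ that lies in $X$ is a hyperedge.

For each $x\in C_1\cap C_2$, elimination gives a cocircuit $C_x$ of
$N$ in $X-x$. It meets $C_1$, since it is not a proper subset of
$C_2$; likewise it meets $C_2$. By minimality, $C_x\cup C_1=X$, so
$C_x$ contains the nonempty set $C_2-C_1$. Thus, the sets $C_1$,
$C_2$, and $C_x$, for $x\in C_1\cap C_2$, pairwise intersect. By
minimality again, any two distinct ones have union $X$. Their distinct
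complements in $X$ are therefore nonempty and pairwise disjoint. There
are at least three of these complements, and they cover $X$. So (B)
fails.
\end{proof}

\section{Uniform matroids of large rank and corank}

In this section $M_i=U_{t_i,X_i}$ with $0<t_i<|X_i|$. Consider the
following property.
\begin{itemize}
\item[(S)] There are no $p,q,l\in[n]$ such that $X_l$ is the disjoint
union of $X_p$ and $X_q$, and $t_l=t_p+t_q$.
\end{itemize}

\begin{thm}\label{thm:large}
For each positive integer $w$, there is an integer
$L=L(w)\leq(2w)^{O(w)}$ with the following property. Let $H$ be any
multi-hypergraph with $w(e)\leq w$ for all $e\in E$, and assume that
$L\leq t_i\leq|X_i|-L$ for all $i$. Then $D_H$ is rigid if and only if
\emph{(S)} holds.
\end{thm}

Set $v_i(S)=t_i-|S\cap X_i|$, so that $r_{M_i}=t_i-\max\{0,v_i\}$.
Property (S) says that no identity $v_l=v_p+v_q$ holds. Note that
$r_{M_i}$ is affine on $[S;K]$ if $|X_i\cap K|\leq 1$, or if $v_i$
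does not change sign there; the latter holds when
$|v_i(S)|\geq|X_i\cap K|$.

To see that (S) is necessary, suppose that $v_l=v_p+v_q$. Let $N$ be
the truncation of $M_p\oplus U_{|X_q|,X_q}$ to rank $t_l$, and define
$N'$ likewise with $p$ and $q$ switched. Both are proper truncations
of loopless matroids, so they are connected. Their rank functions are
$t_l-\max\{0,v_l,v_q\}$ and $t_l-\max\{0,v_l,v_p\}$. For all real $x$
and $y$,
\[
\max\{0,x+y,y\}+\max\{0,x+y,x\}=\max\{0,x\}+\max\{0,y\}+\max\{0,x+y\}.
\]
So $N$ and $N'$ can replace $M_p$, $M_q$, and $M_l$, and $D_H$ is not
rigid.

For the converse, fix a fine decomposition $\{N_j\}$ of $\rho$ and
write $r_j$ for $r_{N_j}$. We will take a well-behaved subset $Z$ of a
hyperedge and follow the minors $(N_j/S)|Z$ as $S$ grows. Four lemmas
prepare for this; they use only the bound $w(e)\leq w$.

Call a set $Z\subseteq E$ with $|Z|\geq 2$ \emph{homogeneous} if each
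hyperedge either contains $Z$ or has at most one element in $Z$. Let
$I(Z)=\{i:Z\subseteq X_i\}$, so $|I(Z)|\leq w$. The first lemma is a
form of the sunflower lemma of Erd\H{o}s and Rado \cite{ER}.

\begin{lemma}\label{lem:homog}
If $m\geq 2$, then any $V\subseteq E$ with $|V|\geq m(wm)^w$ has a
homogeneous subset of size $m$.
\end{lemma}

\begin{proof}
While some hyperedge that does not contain $V$ has at least $|V|/(wm)$
elements of $V$, replace $V$ by its intersection with that hyperedge.
This happens at most $w$ times, so $|V|\geq m$ at the end. Now choose
elements of $V$ greedily so that no two lie in a hyperedge that does
not contain $V$. Each choice rules out at most $|V|/m$ elements,
itself included, so we can choose $m$ elements.
\end{proof}

\begin{lemma}\label{lem:uniform}
Let $Z$ be homogeneous, $S\subseteq E-Z$, and $2w\leq u<|Z|$. Each
nontrivial minor $(N_j/S)|Z$ of rank $u$ is $U_{u,Z}$. The number of
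indices $j$ that give such a minor is the number of $i\in I(Z)$ with
$v_i(S)=u$.
\end{lemma}

\begin{proof}
Let $P_j=(N_j/S)|Z$, and let $m_s$ be the number of $i\in I(Z)$ with
$v_i(S)=s$. For distinct $a,b\in Z$ and $T\subseteq Z-\{a,b\}$,
\begin{equation}\label{eq:levels}
\sum_j r_{P_j}(a,b\mid T)=m_{|T|+1}.
\end{equation}
Call $s$ a \emph{level} of a matroid $P$ if some $P/T$ with $|T|=s-1$
has a two-element circuit $\{a,b\}$. In that case, take a basis $A$ of
$T$, and extend $A\cup a$ to a basis $A'\cup a$ of $P$. Then $\{a,b\}$
is a circuit of $P/T'$ whenever $A\subseteq T'\subseteq T\cup A'$. So
every integer between $s$ and $r(P)$, inclusive, is a level.

Choose $g$ with $w\leq g\leq 2w$ and $m_g=0$. No $P_j$ has level $g$.
So, for each nontrivial $P_j$, its rank and all of its levels lie
strictly on the same side of $g$. Let $\mathcal{P}$ be the family of
those for which they exceed $g$. Then (\ref{eq:levels}) holds for
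$|T|\geq g$ with the sum restricted to $\mathcal{P}$. It suffices to
show that $\mathcal{P}$ consists of $m_s$ copies of $U_{s,Z}$ for each
$s$ with $g<s<|Z|$.

If $\mathcal{P}$ is empty, then all of these numbers $m_s$ are zero.
Otherwise, let $s$ be the least level of a member of $\mathcal{P}$, so
$m_s>0$. Each circuit of a member is a loop or has at least $s+1$
elements. By (\ref{eq:levels}), each $(s+1)$-subset of $Z$ is
therefore a circuit of some member. We claim that each $F\subseteq Z$
with $|F|\geq s+1$ has $P|F=U_{s,F}$ for some $P\in\mathcal{P}$. We
use induction and a pigeonhole step from the proof of
\cite[Theorem 2.5]{BC}. Let $|F|\geq s+2$ and fix $f\in F$. For each
$x\in F-f$, some member restricts to $U_{s,F-x}$. Now $f$ is a
non-loop of at most $w$ members and $|F-f|>w$, so one member $P$
serves for two elements $x$ and $x'$. The set $F-\{x,x'\}$ has rank
$s$ and spans $F$ in $P$, and $F$ contains no loop. Thus,
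$P|F=U_{s,F}$, as claimed. In particular, $U_{s,Z}\in\mathcal{P}$.
Remove it, lower $m_s$ by one, and repeat.
\end{proof}

Given a homogeneous set $Z$, set $u_j(S)=r_j(S\cup Z)-r_j(S)$ for
$S\subseteq E-Z$. Adding an element to $S$ lowers $u_j(S)$ by $0$ or
$1$. Say that $j$ is \emph{active} at $S$ if $(N_j/S)|Z$ is nontrivial
and $u_j(S)\geq 2w$; the minor is then uniform by Lemma
\ref{lem:uniform}. We need two observations.
\begin{itemize}
\item[(A1)] If $j$ is active at $S$ and $2w<u_j(S)<|Z|-1$, then $j$ is
active at each neighbor of $S$ in $2^{E-Z}$. Indeed, after adding an
element to $S$, the minor has positive rank and no coloops; after
removing one, it has rank less than $|Z|$ and no loops.
\item[(A2)] If $Z'\subseteq Z$ and $2w\leq u<|Z'|$, then the indices
that are active at $S$ with $u_j(S)=u$ are the same for $Z'$ as for
$Z$. One inclusion is clear, and $I(Z')=I(Z)$, so the numbers agree by
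Lemma \ref{lem:uniform}.
\end{itemize}

\begin{lemma}\label{lem:window}
Let $Z$ be homogeneous, $S\subseteq E-Z$, $m\geq 0$, and
$4w(m+1)\leq u\leq|Z|-4w(m+1)$. There are sets
$Z_1\subseteq Z_2\subseteq Z$, whose sizes $\alpha$ and $\beta$ are
within $2w(m+1)$ of $u$ and satisfy $\alpha<u<\beta$, for which the
following hold. Let $I_0$ be the set of $i\in I(Z)$ with
$\alpha<v_i(S)<\beta$, and let $J_0$ be the set of $j$ that are active
at $S$ with $\alpha<u_j(S)<\beta$.
\begin{enumerate}
\item $|v_i(S\cup Z_s)|>m$ for all $i\in I(Z)$ and $s\in\{1,2\}$.
\item If $S'\subseteq E-Z$ and $|S'\btu S|\leq m$, then each
$j\in J_0$ is active at $S'$, the multisets $\{u_j(S'):j\in J_0\}$ and
$\{v_i(S'):i\in I_0\}$ are equal, and, for $j\in J_0$,
\begin{equation}\label{eq:uj}
u_j(S')=\alpha+r_j(S'\cup Z_2)-r_j(S'\cup Z_1).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (1) forbids at most $w(2m+1)$ sizes, so we can choose
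$\alpha$ and $\beta$ as stated; then $2w\leq\alpha$ and $\beta<|Z|$.
By (1), the indices $i\in I(Z)$ with $\alpha<v_i(S')<\beta$ are
exactly those in $I_0$. By Lemma \ref{lem:uniform}, $|J_0|=|I_0|$ and
each $u_j(S)$ with $j\in J_0$ is more than $m$ from $\alpha$ and
$\beta$. By (A1), each $j\in J_0$ is active at $S'$, with
$\alpha<u_j(S')<\beta$. Lemma \ref{lem:uniform}, applied at $S'$, now
gives the equality of multisets. Equation (\ref{eq:uj}) holds since
$(N_j/S')|Z$ is uniform.
\end{proof}

\begin{lemma}\label{lem:match}
Let $Z$ be homogeneous, $S,K\subseteq E-Z$, and
$4w(|K|+1)\leq u\leq|Z|-4w(|K|+1)$. Assume that $|v_i(S)|>|K|$
whenever $i\notin I(Z)$ and $|X_i\cap K|\geq 2$. There is a bijection
$p$ from the set of $j$ that are active at $S$ with $u_j(S)=u$ onto
the set of $i\in I(Z)$ with $v_i(S)=u$ such that, throughout $[S;K]$,
each such $j$ is active and $u_j=v_{p(j)}$.
\end{lemma}

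\begin{proof}
Apply Lemma \ref{lem:window} with $m=|K|$. By its part (1) and the
hypothesis, every $r_{M_i}$ is affine on $[S\cup Z_s;K]$, for
$s\in\{1,2\}$. Hence so is every $r_j$. By (\ref{eq:uj}), $u_j$ is
affine on $[S;K]$ for $j\in J_0$. So each of the functions $u_j$ and
$v_i$, for $j\in J_0$ and $i\in I_0$, has the form
\[
(S-K)\cup A\mapsto c-|A\cap K'|\qquad(A\subseteq K)
\]
for some integer $c$ and some $K'\subseteq K$. For an indeterminate
$z$, we have $\sum_{j\in J_0}z^{u_j}=\sum_{i\in I_0}z^{v_i}$ on
$[S;K]$. The functions $A\mapsto z^{-|A\cap K'|}$, for
$K'\subseteq K$, are linearly independent over $\mathbb{Q}(z)$, since
their matrix of values is a Kronecker power of
$\bigl(\begin{smallmatrix}1&1\\1&z^{-1}\end{smallmatrix}\bigr)$. So
the two multisets of pairs $(c,K')$ are equal, which gives $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Assume (S). Set
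\begin{gather*}
\kappa=w^3+w^2+1,\quad h=4w(\kappa+1),\quad
\delta=2w\kappa(2h+1),\quad d=\delta+\kappa,\\
\gamma=(w+1)(2d+2),\quad B=100w^3\gamma,\quad L=8B(4wB)^w.
\end{gather*}
Fix a member $U_{t,X}$ of $D_H$, let $\mu$ be its multiplicity, and
set $v(S)=t-|S\cap X|$. Our goal is to find $\mu$ matroids $N_j$ with
ground set $X$ and rank $t$.

By Lemma \ref{lem:homog}, there is a homogeneous set $Z\subseteq X$
with $|Z|=4B$. Any $u$ with $B\leq u\leq 3B$ satisfies the bounds in
Lemmas \ref{lem:window} and \ref{lem:match} when $m,|K|<2\gamma$, even
if $\kappa+w$ elements are deleted from $Z$. Choose
$K_0\subseteq E-Z$, with $|K_0|\leq w^2$, so that distinct sets $X_i$
with $i\in I(Z)$ have distinct intersections with $K_0$. Thus, if two
of the functions $v_i$ with $i\in I(Z)$ agree on a cube $[S;K_0]$,
then they are equal. Let $Q$ be the set of $q\notin I(Z)$ for which
$X_q$ meets $K_0$, so $|Q|\leq w^3$.

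Call $S\subseteq E-Z$ \emph{$s$-safe} if $|v_q(S)|>s$ for all
$q\in Q$, and \emph{central} if $B\leq v(S)\leq 3B$. Let $J(S)$ be the
set of $j$ such that, throughout $[S;K_0]$, the index $j$ is active
and $u_j=v$.

\begin{sublemma}\label{sub:step}
Let $S$ be $\kappa$-safe and central, and let $e\in E-Z$. Then
$|J(S)|=\mu$, and $u_j=v$ on $[S;K_0\cup e]$ for all $j\in J(S)$. If
$S\btu\{e\}$ is also $\kappa$-safe and central, then
$J(S\btu\{e\})=J(S)$.
\end{sublemma}

A hyperedge with two elements in $K_0\cup e$ meets $K_0$. So Lemma
\ref{lem:match} applies with $K=K_0\cup e$ and $u=v(S)$, and
\ref{sub:step} follows by the choice of $K_0$.

The next step lets us pass the places where some $v_q$ changes sign.
It is the only step that uses (S).

\begin{sublemma}\label{sub:cross}
Let $Y$ be homogeneous and disjoint from $S\cup Z\cup K_0$, with
$|Y|\leq\gamma$. If $S$ and $S\cup Y$ are $d$-safe and
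$|v(S)-2B|\leq B/2$, then $J(S\cup Y)=J(S)$.
\end{sublemma}

We first make three adjustments. For each $p,l\in I(Z)$ and
$q\in I(Y)$, if the equation
$\mathbf{1}_{X_l}=\mathbf{1}_{X_p}+\mathbf{1}_{X_q}$ fails at some
element outside $Y$, choose one such element. Let $K$ consist of $K_0$
and the chosen elements, so $K\cap Y=\emptyset$ and $|K|<\kappa$. If
$v_l=v_p+v_q$ held on a cube $[S';K\cup Y]$, then the equation of
indicator functions would hold on $K\cup Y$, hence on $E$, and then
$t_l=t_p+t_q$. So, by (S),
\begin{equation}\label{eq:notriple}
v_l\neq v_p+v_q\text{ on any cube }[S';K\cup Y],
\text{ for all }p,l\in I(Z)\text{ and }q\in I(Y).
\end{equation}

Second, we add elements outside $Y\cup Z$ to $S$ so that
\begin{equation}\label{eq:far}
|v_i(S)|>h\ \text{ and }\ |v_i(S\cup Y)|>h
\quad\text{if $i\notin I(Z)$ and $X_i$ meets $K$ or contains $Y$}.
\end{equation}
These are at most $2w\kappa$ conditions. If one fails, then $X_i$ has
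at least $L-h$ elements outside $S$. Add $2h+1$ of them, avoiding
$Y\cup Z$; the value in question is then less than $-h$, and it stays
so. We add at most $\delta$ elements in all, so $S$ and $S\cup Y$
remain $\kappa$-safe and central throughout. By \ref{sub:step}, $J(S)$
and $J(S\cup Y)$ do not change.

Third, delete from $Z$ the elements of $K$ and of the hyperedges $X_q$
with $q\in I(Y)-I(Z)$. At most $\kappa+w$ elements are lost, and
$I(Z)$ is unchanged. By (A2), so are $J(S)$ and $J(S\cup Y)$. We keep
the names $S$ and $Z$ for the adjusted sets until the end of the proof
of \ref{sub:cross}.

Let $\mathcal{C}=[S;K\cup Y]$. Apply Lemma \ref{lem:window} with
$u=v(S)$ and $m=\kappa+\gamma+h$ to get $Z_1$, $Z_2$, $I_0$, and
$J_0$. Then $J(S)\subseteq J_0$, and the values on $\mathcal{C}$ of
$u_j$, for $j\in J_0$, lie between $B$ and $3B$. By (\ref{eq:far}) and
Lemma \ref{lem:match}, there is a bijection $p:J_0\to I_0$ with
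$u_j=v_{p(j)}$ on $[S;K]$. That lemma also applies to $K\cup y$ for
each $y\in Y$. Since $K_0\subseteq K$, it follows that $u_j=v_{p(j)}$
at $S$ and at all of its neighbors in $\mathcal{C}$. Likewise, there
is an $l(j)\in I(Z)$ such that $u_j=v_{l(j)}$ at $S\cup Y$ and at all
of its neighbors in $\mathcal{C}$.

Fix $s\in\{1,2\}$. We next describe the functions
$g_{j,s}(S')=r_j(S'\cup Z_s)$ on $\mathcal{C}$. Let $I_1$ be the set
of $q\in I(Y)-I(Z)$ with $0<v_q(S)<|Y|$. For these, $X_q$ misses $Z$,
and $h<v_q(S)<|Y|-h$ by (\ref{eq:far}). For $i\notin I_1$, the
function $r_{M_i}$ is affine on $[S\cup Z_s;K\cup Y]$, for the
following reasons.
\begin{itemize}
\item If $i\in I(Z)$, then $|v_i(S\cup Z_s)|>m$.
\item If $i\in I(Y)-I(Z)$, then $X_i$ misses $Z$, and $v_i(S)<-h$ or
$v_i(S\cup Y)>h$. So $v_i$ does not change sign on the cube.
\item Otherwise $|X_i\cap Y|\leq 1$, and either $X_i$ misses $K$ or
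$|v_i(S\cup Z_s)|\geq h$.
\end{itemize}
Also, $|v_i(S\cup Z_s)|\geq h$ for every $X_i$ that meets $K$. Hence
each $r_j$ is affine on $[S\cup Z_s;K]$, and Lemma \ref{lem:match}
applies to the homogeneous set $Y$, the cube $[S\cup Z_s;K]$, and each
value $v_q(S)$ with $q\in I_1$. It assigns distinct indices $j$ to the
members $q$ of $I_1$ so that
\begin{equation}\label{eq:onY}
\bigl(N_j/(S'\cup Z_s)\bigr)|Y=U_{v_q(S'),Y}
\qquad\text{for all }S'\in[S;K].
\end{equation}
For such a pair $j,q$, and for $S'\in[S;K]$ and $T\subseteq Y$,
\[
g_{j,s}(S'\cup T)=g_{j,s}(S')+v_q(S')-\max\{0,v_q(S'\cup T)\},
\]
so $g_{j,s}+\max\{0,v_q\}$ is affine on $\mathcal{C}$. The function
$\sum_j g_{j,s}+\sum_{q\in I_1}\max\{0,v_q\}$ is also affine on
$\mathcal{C}$. Therefore $g_{j,s}$ is affine for each index $j$ that
was not assigned.

Now fix $j\in J_0$. By (\ref{eq:uj}), $u_j=\alpha+g_{j,2}-g_{j,1}$ on
$\mathcal{C}$. There are three cases.

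If $j$ is assigned for neither value of $s$, then $u_j$ is affine, so
$u_j=v_{p(j)}$ on $\mathcal{C}$.

If $j$ is assigned for exactly one value of $s$, then
$u_j=f\pm\max\{0,v_q\}$ for some affine function $f$ and some
$q\in I_1$. Now $v_q$ is positive at $S$ and its neighbors, and
negative at $S\cup Y$ and its neighbors. An affine function is
determined by its values at one set and its neighbors, so
$v_{p(j)}=f\pm v_q$ and $v_{l(j)}=f$ on $\mathcal{C}$. This
contradicts (\ref{eq:notriple}).

If $j$ is assigned for both values of $s$, then (\ref{eq:onY}) gives
$g_{j,s}(S\cup y)=g_{j,s}(S)+1$ for all $y\in Y$ and both $s$. Thus,
$u_j(S\cup y)=u_j(S)$, and so $X_{p(j)}\cap Y=\emptyset$. Since $u_j$
is non-increasing and agrees with $v_{p(j)}$ on $[S;K]$, we get
$u_j\leq v_{p(j)}$ on $\mathcal{C}$.

Thus, $u_j\leq v_{p(j)}$ on $\mathcal{C}$ for all $j\in J_0$. By part
(2) of Lemma \ref{lem:window}, the two sides have the same sum over
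$J_0$, so equality holds throughout. If $j\in J(S)$, then
$v_{p(j)}=v$, so $j\in J(S\cup Y)$. Both sets have $\mu$ elements,
which proves \ref{sub:cross}.

We now construct $d$-safe, central sets $S_0\subseteq X$ and
$S_1\supseteq E-X$ with $J(S_0)=J(S_1)$. Start with $S\subseteq X-Z$
with $v(S)=2B$. While some $q\in Q$ has $|v_q(S)|\leq d$, remove
$2d+1$ elements of $S\cap X_q$ from $S$. This is possible since
$t_q\geq L$, and it happens at most once for each $q$. Let $S_0$ be
the result.

Starting from $S_0$, enlarge a $d$-safe set $S$ as follows, until it
contains $E-X$. Take $e\in E-(X\cup S)$. If $S\cup e$ is $d$-safe,
then add $e$. Otherwise $v_q(S)=d+1$ for some $q\in Q$, so
$|X_q-S|>L$. By Lemma \ref{lem:homog}, $X_q-(S\cup Z\cup K_0)$ has a
homogeneous subset of size $\gamma+w^3$. After discarding at most
$w^3$ elements, we have a homogeneous set of size at least $\gamma$
that each hyperedge indexed by $Q$ either contains or misses. At most
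$w$ hyperedges contain it. So it has a subset $Y$, with
$2d+2\leq|Y|\leq\gamma$, for which $S\cup Y$ is $d$-safe. Add $Y$ to
$S$. From now on $v_q(S)<-d$, so there are at most $w^3$ steps of this
second kind. Only these steps change $v(S)$, so $|v(S)-2B|\leq B/2$
throughout. By \ref{sub:step} and \ref{sub:cross}, no step changes
$J(S)$. Let $S_1$ be the final set.

Let $j\in J(S_0)$, $S\in\{S_0,S_1\}$, and $e\in X-Z$. By
\ref{sub:step}, $u_j(S-e)-u_j(S\cup e)=1$, which forces
\[
r_j(S\cup e)=r_j(S-e)+1\quad\text{and}\quad
r_j(S\cup e\cup Z)=r_j((S-e)\cup Z).
\]
So no element of $X-Z$ is a loop of $N_j$; no element of $Z$ is
either, since $j$ is active. Moreover, each element of $S\cap X$ is a
coloop of $N_j|S$, and the closure of $S\cup Z$ contains $X$.
Therefore
\begin{align*}
r_j(X)&=r_j(S_0\cup Z)=|S_0|+v(S_0)=t,\\
r_j(E)&=r_j(S_1\cup Z)=r_j(E-X)+|S_1\cap X|+v(S_1)=r_j(E-X)+t.
\end{align*}
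Thus, $X$ is a separator of $N_j$. By connectivity, $N_j$ has ground
set $X$ and rank $t$.

This holds for every member of $D_H$. So we can assign to each
$i\in[n]$ a different index $j$ such that $N_j$ has ground set $X_i$
and rank $t_i$. Since $\rho(E)=\sum_i t_i$, no index is left over.
Each such $N_j$ has $r_j\leq r_{M_i}$, and both families of rank
functions add to $\rho$. Hence $\{N_j\}=D_H$.
\end{proof}

\begin{example}
The bound $L$ must grow with $w$. If $|E|=2s+1$, then
\[
\sum_{e\in E}r_{U_{s,E-e}}=s\,r_{U_{s,E}}+s\,r_{U_{s+1,E}}.
\]
The hypergraph on the left satisfies (S) and has maximum degree $2s$,
and all of its matroids have rank and corank $s$. Thus, $L(2s)>s$. We
do not know whether $L(w)$ can be taken to be linear, or even
polynomial, in $w$.
\end{example}

\section{A connection with Johnson graphs}\label{sec:johnson}

The vertices of the \emph{Johnson graph} $J(m,r)$ are the $r$-subsets
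of an $m$-set, and two are adjacent when they share $r-1$ elements.
Finding its chromatic number is a long-standing problem about
constant-weight codes; see Etzion and Bitan \cite{EB}. Our last result
shows that this problem is a special case of deciding rigidity for
uniform matroids. We use the well-known fact that each independent set
in $J(m,r)$ is the set of non-bases of a rank-$r$ sparse paving
matroid. The decompositions below resemble those that are obtained by
relaxation in \cite[Section 3]{Lemos}.

\begin{thm}\label{thm:johnson}
Let $|E|=m$, $4\leq r\leq m-4$, and $k\geq 2$. Let $D$ consist of
$U_{r-1,E}$, $U_{r+1,E}$, and $k-2$ copies of $U_{r,E}$. Then $D$ is
rigid if and only if $\chi(J(m,r))>k$.
\end{thm}

\begin{proof}
The sum $\rho$ of these rank functions has $\rho(A)=k|A|$ if $|A|<r$,
$\rho(A)=kr-1$ if $|A|=r$, and $\rho(A)=kr$ if $|A|>r$. The classes of
a $k$-coloring of $J(m,r)$ give $k$ sparse paving matroids of rank $r$
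whose rank functions add to $\rho$. Their components form a fine
decomposition with no member of rank $r+1$, so $D$ is not rigid.

Conversely, let $\{N_j\}$ be a fine decomposition of $\rho$, and let
$\lambda_j=m-|E(N_j)|$. The values of $\rho$ show the following. No
member has a circuit, other than the added loops, with fewer than $r$
elements. Each $r$-set is a circuit of exactly one member, and fails
to span exactly one member. Each $(r+1)$-set spans every member. In
particular, no member is a single coloop, so
\[
r-1\leq r(N_j)\leq r+1-\lambda_j
\]
and $\lambda_j\leq 2$.

A member of rank $r-1$ is uniform. Two such members would share an
$r$-element circuit since $m-4\geq r$, so there is at most one. If
$r(N_j)+\lambda_j=r+1$, then no $r$-set that contains $E-E(N_j)$ spans
$N_j$. Since $r\geq 4$, there is at most one member of this kind too.
All other members have rank $r$ and $\lambda_j=0$. Thus,
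$\sum_j\lambda_j\leq 4<m$. Since $\sum_j(m-\lambda_j)=km$, all
$\lambda_j$ are zero and there are exactly $k$ members.

The ranks add to $kr$. So either one member has rank $r-1$, one has
rank $r+1$, and the rest have rank $r$, or else all have rank $r$. In
the first case, $U_{r-1,E}$ accounts for all $r$-element circuits, so
the members of rank $r$ are uniform. So is the member of rank $r+1$,
as every $(r+1)$-set spans it. Thus, $\{N_j\}=D$. In the second case,
color each $r$-set by the member in which it is a circuit. The union
of two adjacent sets of the same color would be an $(r+1)$-set of rank
$r-1$ in that member, which is impossible. So this is a $k$-coloring
of $J(m,r)$.
\end{proof}

\end{document}
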